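# The Whittaker model and Whittaker modules of a quantum group for arbitrary q

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sevostyanov extended Kostant's Whittaker model of the center to the $h$-adic quantum group $U_h(\mathfrak g)$. We construct this model over $\mathbb Z[q,q^{-1}]$ and show that it survives every specialization. The main result is an equivalence of Skryabin type between Whittaker modules and modules over a polynomial algebra of central elements. It holds over any commutative ring and for any invertible $q$, including roots of unity of every order, in every characteristic. When $q\in\mathbb C^*$ is not a root of unity we also classify the irreducible Whittaker modules for all characters, singular or not.

## Introduction

Kostant [K] proved that the center of $U(\mathfrak g)$ is the endomorphism algebra of the module induced from a non-singular character of a maximal nilpotent subalgebra. He deduced that Whittaker modules are classified by ideals of the center. Skryabin's theorem [Sk] strengthens this to an equivalence of categories. Using the Coxeter realizations of [S1], Sevostyanov [S2] obtained the Whittaker model for $U_h(\mathfrak g)$. His argument is a reduction modulo $h$, so it does not apply to numerical values of $q$.

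The closest later results are also due to Sevostyanov. They concern q-W-algebras, which are attached to arbitrary Weyl group elements. A Skryabin equivalence for equivariant modules is proved for generic complex $q$ in [S3], and for an explicit range of complex $q$, not roots of unity, in [S4, Ch. 5]. At complex roots of unity of odd order, under further restrictions, there is an equivalence for finite-dimensional quotients of the quantum group [S4, Ch. 6], [S5]. Irreducible Whittaker modules away from roots of unity were classified for $\mathfrak{sl}_2$ in [O] and for $\mathfrak{sl}_3$ in [XGZ], [GLX]. A Skryabin equivalence for another reduction of $U_q(\mathfrak{sl}_3)$ is given in [LL].

Our aim is to remove, in the Coxeter case, all restrictions on $q$ and on the ground ring. The difficulty is that at a root of unity the equations $e_iv=v$ defining Whittaker vectors have too many solutions. We therefore adjoin the divided powers
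$$\prod_{r=0}^{k-1}\frac{e_i-q_i^{2r}}{q_i^{2k}-q_i^{2r}},$$
which are centered at the character and not at zero. This gives a $\mathbb Z[q,q^{-1}]$-form $U$ of the even part of the quantum group. For every specialization of $U$ we establish the Whittaker model (Theorems $\mathrm A_q$ and $\mathrm B_q$), the equivalence of categories (Theorem $\mathrm S_q$), and the classification of Whittaker modules (Theorem $\mathrm G_q$). The proofs use neither a classical limit nor a cross-section theorem.

Away from roots of unity the divided powers add nothing, and we obtain results on the usual quantum group. Theorem $\mathrm S_\varepsilon$ holds over any field and requires only a spectral condition on each generator $e_i$; over $\mathbb C$ it overlaps with [S3], [S4]. Theorem $\mathrm M_\varepsilon$ treats singular characters in all types.

Section 1 recalls the classical statements. Sections 2.1–2.3 contain the integral form and its Whittaker model. The main theorem is proved in Section 2.4, and Section 2.5 is devoted to the usual quantum group.

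## 1. Whittaker model

### 1.1 Notation

Let $\mathfrak g$ be a complex semisimple Lie algebra with simple roots $\alpha_1,\dots,\alpha_l$, numbered in any order, Cartan matrix $a_{ij}$ and Weyl group $W$. Fix an invariant form with $(\alpha_i,\alpha_j)=d_ia_{ij}$, where the $d_i$ are positive integers. Let $P$ and $Q$ be the weight and root lattices, $Q_+$ the positive cone of $Q$, $\omega_i$ the fundamental weights and $\rho=\sum\omega_i$. For $\lambda\in P$ we write $\lambda=\sum\lambda_i\omega_i$. Put
$$\mathcal A=\mathbb Z[q,q^{-1}],\quad \mathbb K=\mathbb Q(q),\quad q_i=q^{d_i},\quad t_i=q_i^2,\quad (t)_k=\prod_{r=1}^k(1-t^r).$$
The letter $R$ denotes an arbitrary commutative $\mathcal A$-algebra, and a subscript $R$ means extension of scalars.

### 1.2 The classical theorems

Let $\chi$ be a character of $\mathfrak n_+$ which is nonzero on each simple root vector. Let $w$ be the generator of $U(\mathfrak g)\otimes_{U(\mathfrak n_+)}\mathbb C_\chi$, and define $\rho_\chi(u)\in U(\mathfrak b_-)$ by $uw=\rho_\chi(u)w$.

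**Theorem A ([K]).** *The map $\rho_\chi$ embeds the center $Z(\mathfrak g)$ into $U(\mathfrak b_-)$ as a subalgebra.*

**Theorem B ([K]).** *The vectors of $U(\mathfrak g)w$ on which $\mathfrak n_+$ acts by $\chi$ form the space $Z(\mathfrak g)w$.*

**Theorem S ([K], [Sk]).** *The $\mathfrak g$-modules on which all $x-\chi(x)$, $x\in\mathfrak n_+$, act locally nilpotently form a category equivalent to that of $Z(\mathfrak g)$-modules.*

Theorems $\mathrm A_h$ and $\mathrm B_h$ of [S2] are the $h$-adic versions of the first two statements. None of these theorems is used below.

## 2. The Whittaker model for arbitrary q

### 2.1 Quantum groups

Let $\mathbf U$ be the $\mathbb K$-algebra generated by $E_i$, $F_i$ and the group $\{K_\lambda\}_{\lambda\in P}$, subject to the quantum Serre relations and
$$K_\lambda E_iK_{-\lambda}=q^{(\lambda,\alpha_i)}E_i,\quad K_\lambda F_iK_{-\lambda}=q^{-(\lambda,\alpha_i)}F_i,\quad [E_i,F_j]=\delta_{ij}\frac{K_{\alpha_i}-K_{-\alpha_i}}{q_i-q_i^{-1}}.$$
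The $K_\lambda$ are group-like, and
$$\Delta E_i=E_i\otimes1+K_{\alpha_i}\otimes E_i,\qquad \Delta F_i=F_i\otimes K_{-\alpha_i}+1\otimes F_i.$$
We use the standard subalgebras $\mathbf U^\pm,\mathbf U^0,\mathbf U^{\le0},\mathbf U^{\ge0}$. The group $W$ acts on $\mathbf U^0$ by $s\cdot K_\lambda=q^{(\rho,s\lambda-\lambda)}K_{s\lambda}$. We need four known facts.

**(Q1)** ([L, 1.2, 1.4, 3.1.6, 14.2].) Let $\mathbf f=\bigoplus_{\beta\in Q_+}\mathbf f_\beta$ be the algebra with generators $\theta_i$ and the quantum Serre relations. Define isomorphisms $x\mapsto x^\pm$ onto $\mathbf U^\pm$ by $\theta_i^+=E_i$ and $\theta_i^-=(q_i-q_i^{-1})F_i$. There are linear maps $r_i,r_i':\mathbf f_\beta\to\mathbf f_{\beta-\alpha_i}$ with
$$[E_i,y^-]=(r_iy)^-K_{\alpha_i}-K_{-\alpha_i}(r_i'y)^-.\tag{2.1.1}$$
They are adjoint to right and left multiplication by $\theta_i$ for a non-degenerate form on $\mathbf f$ with $(1,1)=1$. In particular they commute. The $\mathcal A$-algebra $\mathbf f_{\mathcal A}$ generated by the $\theta_i^{(k)}=\theta_i^k/[k]_{q_i}!$ has free weight spaces of finite rank. Its dual lattice $\mathbf f^*_{\mathcal A}$ is a subalgebra, stable under $r_i^k/[k]_{q_i}!$ and $(r_i')^k/[k]_{q_i}!$.

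**(Q2)** ([L, 6.3, 14.3.2].) Let $V$ be the irreducible module of highest weight $2m\rho$, and $v_-$ a lowest vector. The kernel of $\mathbf f_{\mathcal A}\to V$, $x\mapsto x^+v_-$, is $\sum_i\sum_{k>2m}\mathbf f_{\mathcal A}\theta_i^{(k)}$.

**(Q3)** ([D]; see also [S2, 2.6].) For a finite-dimensional $\mathfrak g$-module $V$, the quantum trace of $\mathcal R_{21}\mathcal R$ over $V$ is a central element $C_V\in\mathbf U$. The triangular form of the R-matrix gives
$$C_V\in\sum_\mu\dim V_\mu\,q^{2(\rho,\mu)}K_{2\mu}+\sum_{\mu>\mu'}\mathbf U^-_{\mu'-\mu}K_{\mu+\mu'}\mathbf U^+_{\mu-\mu'},\tag{2.1.2}$$
where $\mu,\mu'$ are weights of $V$. We write $C_i$ for the element attached to the $i$-th fundamental representation.

**(Q4)** ([DK, §1].) The algebra $\mathbf U^{\le0}$ is a Noetherian domain, also after any extension of the field $\mathbb K$.

### 2.2 Non-singular characters and an integral form

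Define $\nu:Q\to P$ by $\nu\alpha_i=\omega_i+\sum_{j<i}a_{ji}\omega_j$. Then
$$(\nu\alpha,\beta)+(\nu\beta,\alpha)=(\alpha,\beta).\tag{2.2.1}$$
Put $e_i=(q_i-q_i^{-1})E_iK_{\nu\alpha_i}$. Up to scalars these are the generators of [S1] for the Coxeter element $s_1\cdots s_l$. They generate $\mathbf N=\bigoplus\mathbf U^+_\beta K_{\nu\beta}$, and $\mathbf U=\mathbf U^{\le0}\otimes\mathbf N$. By the $q$-binomial theorem the defining relations of $\mathbf N$ are
$$\prod_{s=0}^{-a_{ij}}(\mathsf L_i-t_i^{\pm s}\mathsf R_i)(e_j)=0,\qquad i\ne j.\tag{2.2.2}$$
Here $\mathsf L_i,\mathsf R_i$ are left and right multiplication by $e_i$, and the sign is that of $j-i$. The factor with $s=0$ shows that any assignment of scalars to the $e_i$ is a character. Let $\chi(e_i)=1$, and let $\mathbf Y=\mathbf U\otimes_{\mathbf N}\mathbb K_\chi$, with generator $w$.

Let $\mathcal I_i$ be the ring of all $p\in\mathbb K[x]$ with $p(t_i^n)\in\mathcal A$ for every $n\in\mathbb Z$ (compare [HH]). For $a\in\mathbb Z$ put
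$$p^i_{a,k}(x)=\prod_{r=0}^{k-1}\frac{x-t_i^{a+r}}{t_i^{a+k}-t_i^{a+r}}.$$
Its value at $t_i^n$ is a Gaussian binomial coefficient, equal to $0$ for $a\le n<a+k$ and to $1$ for $n=a+k$. Hence for each $a$ these polynomials form an $\mathcal A$-basis of $\mathcal I_i$. Moreover, the values in $\mathcal A$ of an element of $\mathcal I_i$ can be prescribed at any finite set of points $t_i^n$.

We introduce the following $\mathcal A$-subalgebras of $\mathbf U$.

- $N$ is generated by all $p(e_i)$, $p\in\mathcal I_i$.
- $H$ is spanned by the $K_{2\mu}$, $\mu\in P$.
- $B$ is spanned by the $[y]K_{2\mu}$, where $[y]=y^-K_{\nu\beta-\beta}$ for $y\in\mathbf f^*_{\mathcal A,\beta}$.

We have $B=H\oplus\mathfrak a$, where the ideal $\mathfrak a$ is spanned by the terms with $\beta\neq0$. Conjugation by $K_{2\mu}$ preserves $N$, and $\chi(N)=\mathcal A$. Put
$$U=BN\cong B\otimes_{\mathcal A}N.$$
The combination of a dual lattice with divided powers is modelled on the mixed quantum group [G]. Even parts of twisted quantum groups are studied in [LTV].

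**Definition.** For an $N$-module $M$ put
$$M^{i,n}=\{v\in M\mid p(e_i)v=p(t_i^n)v\text{ for all }p\in\mathcal I_i\},\qquad \mathrm{Wh}(M)=\bigcap_iM^{i,0}.$$
Elements of $\mathrm{Wh}(M)$ are *Whittaker vectors*. We call $M$ *admissible* if $M=\sum_nM^{i,n}$ for each $i$.

By the interpolation property these sums are direct. For the same reason admissibility passes to submodules and quotients, and $M\mapsto M^{i,n}$ is exact on admissible modules.

Call an operator $T$ on a torsion-free $\mathcal A$-module $L$ *$t_i$-diagonal* if $L=\bigoplus_n\ker(T-t_i^n)$. In that case $p(T)L\subset L$ for all $p\in\mathcal I_i$.

**Lemma 2.2.1.** *Let $t=t_i$ and let $T$ be $t$-diagonal on $L$. Let $D$ be locally nilpotent, with $TD=t^{\pm1}DT$ and $D^kL\subset(t)_kL$ for all $k$. Then $T+D$ is $t$-diagonal.*

*Proof.* For $Tv=t^nv$ put
$$g(v)=\sum_{k\ge0}\frac{t^{-nk}D^kv}{(t^{\pm1})_k}\in L.$$
Comparing coefficients of $D^kv$ gives $(T+D)g(v)=t^ng(v)$. The operator $g-1$ maps $\ker D^k$ into $\ker D^{k-1}$, so $g$ is an automorphism of $L$. ∎

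**Proposition 2.2.2.** *$U$ is an algebra. If $X$ is an admissible $N$-module, then $\mathrm{Ind}\,X=U\otimes_NX=B\otimes_{\mathcal A}X$ is admissible.*

*Proof.* Fix $i$ and let $b=[y]K_{2\mu}$ with $y$ of weight $\beta$. Formulas (2.1.1) and (2.2.1) give $e_ib=\tau(b)e_i+\delta_+(b)+\delta_-(b)$, where
$$\begin{aligned}
\tau(b)&=t_i^{-\mu_i}b,\\
\delta_+(b)&=(q_i-q_i^{-1})\,q^{-(\nu\alpha_i,\beta)}\,[r_iy]\,K_{2\mu+2\nu\alpha_i},\\
\delta_-(b)&=-(q_i-q_i^{-1})\,q^{-(\nu\alpha_i,\beta)+(\alpha_i,\beta-\alpha_i)}\,[r'_iy]\,K_{2\mu+2\nu\alpha_i-2\alpha_i}.
\end{aligned}$$
It follows that
$$\tau\delta_-=t_i\delta_-\tau,\qquad\tau\delta_+=t_i^{-1}\delta_+\tau,\qquad\delta_-\delta_+=t_i^{-1}\delta_+\delta_-.$$
The operators $\delta_\pm$ are locally nilpotent, and $\delta_\pm^kB\subset(t_i)_kB$ by (Q1). Apply Lemma 2.2.1 to the pair $(t_i^n\tau,\delta_-)$ and then to $(t_i^n\tau+\delta_-,\delta_+)$. We find that $t_i^n\tau+\delta_-+\delta_+$ is $t_i$-diagonal on $B$. This operator is the action of $e_i$ on $B\otimes1_n$, where $1_n$ generates the $\mathbb K[e_i]$-module with $e_i1_n=t_i^n1_n$.

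Now let $p\in\mathcal I_i$, and write $p(e_i)b=\sum b_kp_k(e_i)$, with $b_k$ a basis of $B$ and $p_k\in\mathbb K[x]$. Applying this to $1_n$ gives $p_k(t_i^n)\in\mathcal A$ for all $n$. So $p_k\in\mathcal I_i$, and $NB\subset BN$. Finally, $B\otimes X^{i,n}$ is a sum of images of the $\mathcal I_i$-module $B\otimes1_n$, which proves admissibility. ∎

In particular $Y=\mathrm{Ind}\,\mathcal A_\chi=Bw$ is admissible. Grade $\mathbf U$ by $P/2P$, giving $K_\lambda$, $E_i$, $F_i$ the degrees $\lambda$, $\nu\alpha_i$, $\alpha_i+\nu\alpha_i$. Then $U_{\mathbb K}$ is the component of degree zero, which we call the even part, and
$$\mathbf U=\bigoplus_{\lambda\in P/2P}K_\lambda U_{\mathbb K},\qquad\mathbf Y=\bigoplus_{\lambda\in P/2P}K_\lambda Y_{\mathbb K}.\tag{2.2.3}$$

We turn to the structure of $N$. Let $V=\bigoplus_{\beta\in Q}V_\beta$ be a finite-dimensional $\mathbf U^{\ge0}$-module with $K_\lambda=q^{(\lambda,\beta)}$ on $V_\beta$. Define $j:V\to\mathbf Y\otimes V$ by $j(v)=K_{\beta+\nu\beta}w\otimes v$ for $v\in V_\beta$. Since $\Delta e_i=e_i\otimes K_{\nu\alpha_i}+K_{\alpha_i+\nu\alpha_i}\otimes e_i$, formula (2.2.1) gives
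$$e_i\,j(v)=j(e_i*v),\qquad e_i*v=t_i^{-(\nu\beta)_i}v+e_iv.\tag{2.2.4}$$
Thus $*$ is a new action of $\mathbf N$ on $V$. Filter $\mathbf N$ by degree in the $e_i$, and let $\bar x$ be the leading term of $x$. For a weight vector $v$ we have
$$x*v=\bar xv+\text{terms of smaller height}.\tag{2.2.5}$$

Let $N^\circ=\bigoplus\mathbf f^+_{\mathcal A,\beta}K_{\nu\beta}$. This is the $\mathcal A$-algebra generated by the $e_i^k/(t_i)_k$. By Lemma 2.2.1, every graded $N^\circ$-stable lattice in $V$ is an admissible $N$-module under $*$.

**Lemma 2.2.3.** $\operatorname{gr}N=N^\circ$.

*Proof.* The leading term of $p^i_{a,k}(e_i)$ is $e_i^k/(t_i)_k$ up to a unit, so $N^\circ\subset\operatorname{gr}N$. Conversely, let $x\in N$ have degree $d$. Take for $V$ the quotient of $\mathbf N$ by its components of degree greater than $d$, with the lattice given by $N^\circ$. Then $x*1$ lies in this lattice, and its component of degree $d$ is $\bar x$. ∎

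For $\lambda\in P$ let $\mathcal A_\lambda$ be the $N$-module of rank one on which $e_i$ acts by $t_i^{\lambda_i}$.

**Proposition 2.2.4.** *For $m\ge0$ the module*
$$X_m=N\Big/\sum_i\sum_{k>2m}N\,p^i_{-m,k}(e_i)$$
*is admissible and has a finite filtration with quotients of the form $\mathcal A_\lambda$.*

*Proof.* Let $V$ be as in (Q2) and $V_{\mathcal A}=N^\circ v_-$. Under $*$ this lattice has both properties, by (2.2.4).

On the $\alpha_i$-string through $v_-$ the operator $e_i*$ is triangular, with the simple eigenvalues $t_i^{a_i},\dots,t_i^{a_i+2m}$ for some integer $a_i$. So the kernel of $N\to V_{\mathcal A}$, $x\mapsto x*v_-$, contains all $p^i_{a_i,k}(e_i)$ with $k>2m$. By (2.2.5), Lemma 2.2.3 and (Q2), the associated graded map is onto, and its kernel is generated by the leading terms of these elements. Hence the map itself is onto, and these elements generate its kernel. Conjugation by a suitable $K_{2\mu}$ replaces every $a_i$ by $-m$. ∎

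**Corollary 2.2.5.** *Every vector $v$ of an admissible module is the image of $1\in X_m$ under an $N$-homomorphism, for large $m$. In particular $Nv$ is finitely generated over $\mathcal A$. Every nonzero admissible $U$-module contains a nonzero Whittaker vector.*

*Proof.* The first two claims follow from the definitions and Proposition 2.2.4. If $v\neq0$, the first step of the filtration of $X_m$ with nonzero image yields a nonzero vector on which $N$ acts as on some $\mathcal A_\lambda$. Multiply it by $K_{2\lambda}$. ∎

### 2.3 The Whittaker model

For an $N$-module $X$ let $\eta:\mathrm{Ind}\,X\to H\otimes X$ be the projection with kernel $\mathfrak a\otimes X=\mathfrak a\,\mathrm{Ind}\,X$. This includes $\eta:Y\to H$ and $\eta:U\to HN$. We use the same letter for the projection $\mathbf Y\to\mathbf U^0$ with kernel $\sum F_i\mathbf Y$.

Let $Z$ be the center of $U$. Its elements have weight zero, so $\eta:Z\to H$ is the Harish-Chandra homomorphism. For $z\in Z_R=Z\otimes_{\mathcal A}R$ define $\rho_\chi(z)\in B_R$ by $zw=\rho_\chi(z)w$.

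**Theorem $\mathbf A_q$.** *The map $\eta:Z\to H^W$ is an isomorphism, and $Z=\mathcal A[C_1,\dots,C_l]$ is a polynomial algebra. For every $R$ the map $\rho_\chi:Z_R\to B_R$ is an injective homomorphism of algebras.*

**Theorem $\mathbf B_q$.** *For every $R$ we have $\mathrm{Wh}(Y_R)=Z_Rw$. Thus $\mathrm{End}_{U_R}Y_R\cong Z_R$.*

The first assertion of Theorem $\mathrm A_q$ is the familiar Harish-Chandra isomorphism, for our form $U$; compare [LTV]. Both theorems rest on two lemmas.

**Lemma 2.3.1.** *Let $X$ be any $N$-module and $u\in\mathrm{Ind}\,X$. If $\eta(xu)=0$ for all $x\in N$, then $u=0$.*

*Proof.* Write $u=\sum[y_b]u_b$, where $y_b$ is a homogeneous basis of $\mathbf f^*_{\mathcal A}$ and $u_b\in H\otimes X$. Suppose $u\ne0$. Among the weights of those $y_b$ with $u_b\neq0$ choose one, $\beta$, of minimal height. Let $x_a$ be the basis of $\mathbf f_{\mathcal A,\beta}$ dual to the $y_b$ of weight $\beta$. By Lemma 2.2.3 there are $\tilde x_a\in N$ with leading terms $x_a^+K_{\nu\beta}$.

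If $y_b$ has weight $\beta'\neq\beta$ and $\operatorname{ht}\beta'\ge\operatorname{ht}\beta$, then $\tilde x_a[y_b]\in\mathfrak aN$ for weight reasons. If $\beta'=\beta$, only the leading term of $\tilde x_a$ matters modulo $\mathfrak aN$, and repeated use of (2.1.1) gives
$$\tilde x_a[y_b]\equiv q^{-(\nu\beta,\beta)}K_{2\nu\beta}\,S_{ab}\pmod{\mathfrak aN}.$$
Here $S_{ab}$ is a polynomial in the $K_{-2\alpha_i}$ with constant term $(x_a,y_b)=\delta_{ab}$. Its coefficients lie in $\mathcal A$ because $\tilde x_a[y_b]\in U$.

The hypothesis now gives $\sum_bS_{ab}u_b=0$, the sum being over the $y_b$ of weight $\beta$. Since $\det S$ has constant term $1$, it acts injectively on $H\otimes X$. So these $u_b$ all vanish, a contradiction. ∎

**Lemma 2.3.2.** *If $u\in\mathbf Y$ and $e_iu=u$, then $\eta(u)$ is $s_i$-invariant.*

*Proof.* The space $\mathbf Y$ is the direct sum of $\mathbf Y_i=\mathbb K[F_i]\mathbf U^0w$ and of $\sum_{\beta\notin\mathbb Z\alpha_i}\mathbf U^-_{-\beta}\mathbf U^0w$. Both summands are $e_i$-stable and $\eta$ kills the second, so we may assume $u\in\mathbf Y_i$. The element
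$$\Omega=(q_i-q_i^{-1})^2F_iE_i+q_iK_{\alpha_i}+q_i^{-1}K_{-\alpha_i}$$
commutes with $E_i$, $F_i$ and $\mathbf U^0$. By triangularity in the degree of $F_i$, the vectors $\Omega^kK_\lambda w$ form a basis of $\mathbf Y_i$. On such a vector $e_i$ acts by $q_i^{-\lambda_i}$. Hence $\eta(u)$ is a combination of the elements $(q_iK_{\alpha_i}+q_i^{-1}K_{-\alpha_i})^kK_\lambda$ with $\lambda_i=0$, and these are $s_i$-invariant. ∎

*Proof of Theorems $\mathrm A_q$ and $\mathrm B_q$.* By Lemma 2.3.1, $\eta$ is injective on $\mathrm{Wh}(Y_R)$. Since $(Y_R)^{i,0}=Y^{i,0}\otimes R$, Lemma 2.3.2 shows that the image lies in $(H_R)^W$. The group $W$ permutes the basis $q^{2(\rho,\mu)}K_{2\mu}$ of $H$. Therefore $(H_R)^W=H^W\otimes R$, and $H^W$ is the polynomial algebra in the fundamental characters $\eta(C_i)$.

By (2.1.2), $C_i$ is even. For $x\in N$ we have $\eta(xC_i)=\eta(C_i)x\in HN$. Apply Lemma 2.3.1 with $X=N\otimes(\mathbb K/\mathcal A)$, so that $\mathrm{Ind}\,X=U_{\mathbb K}/U$. It gives $C_i\in U$.

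The same lemma with $X=N$ shows that $\eta$ is injective on $Z$. Also $\eta(z)=\eta(zw)\in H^W$ for $z\in Z$. Thus $\eta:Z\to H^W$ is bijective. The composition
$$Z_R\to\mathrm{Wh}(Y_R)\hookrightarrow H^W\otimes R$$
is then bijective, and so is its first arrow. Finally, $zz'w=z'\rho_\chi(z)w=\rho_\chi(z)\rho_\chi(z')w$. ∎

**Remark.** The divided powers cannot be omitted. If $R$ is a field and $q^{2n}=1$ with $n>0$, then all $e_i$ fix $K_{2n\mu}w$. For $\mu\neq0$ this vector is not in $Z_Rw$.

### 2.4 Whittaker modules

The main result of the paper is the following.

**Theorem $\mathbf S_q$.** *Let $R$ be any commutative ring and $q\in R$ any invertible element. The functors*
$$M\mapsto\mathrm{Wh}(M),\qquad J\mapsto Y_R\otimes_{Z_R}J$$
*are mutually inverse equivalences between the category of admissible $U_R$-modules and the category of all modules over $Z_R=R[C_1,\dots,C_l]$.*

The essential point is that $Y$ has no nontrivial admissible self-extensions. We prove this for a generic central character and then clear denominators one prime at a time. Three lemmas over $\mathbb K$ are needed.

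Put $\mathbf N^-=\bigoplus\mathbf U^-_{-\beta}K_{-\nu\beta}$. The degeneration to a face ring used in the first lemma goes back to Garsia and Stanton [GS].

**Lemma 2.4.1.** *$\mathbf Y$ is a free $\mathbf N^-\otimes Z_{\mathbb K}$-module with a basis containing $w$.*

*Proof.* Put $\|\lambda\|=\sum_{\alpha>0}|(\lambda,\alpha)|$. Then $\|\lambda+\mu\|\le\|\lambda\|+\|\mu\|$, with equality exactly when $\lambda$ and $\mu$ lie in a common closed Weyl chamber. Filter $\mathbf U^0$ and $\mathbf Y=\bigoplus_\lambda\mathbf N^-K_\lambda w$ by $\|\lambda\|$.

The ring $S=\operatorname{gr}\mathbf U^0$ has a basis $x_\lambda$. The product $x_\lambda x_\mu$ equals $x_{\lambda+\mu}$ if $\lambda,\mu$ share a chamber, and $0$ otherwise. So $S$ is the face ring of the Coxeter complex, with vertices $x_\mu$, $\mu\in\bigcup_i W\omega_i$. This complex is a sphere of dimension $l-1$. By Reisner's theorem [R], $S$ is Cohen–Macaulay of dimension $l$.

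For distinct weights $\mu,\mu'$ of the $i$-th fundamental representation we have $\|\mu+\mu'\|<2\|\omega_i\|$. Indeed, equality would put both weights in $W\omega_i$ and in one chamber. Since $\mathbf U^+_\beta w\subset\mathbb KK_{-\nu\beta}w$, formula (2.1.2) shows that $C_i$ acts on $\operatorname{gr}\mathbf Y=\mathbf N^-\otimes S$ as multiplication by
$$\vartheta_i=\sum_{\mu\in W\omega_i}q^{2(\rho,\mu)}x_\mu^2.$$
For $\mu\in W\omega_i$ the product $x_\mu\vartheta_i$ is a nonzero multiple of $x_\mu^3$. So the $\vartheta_i$ are a homogeneous system of parameters. Hence $S$ is free over $\mathbb K[\vartheta_1,\dots,\vartheta_l]$, with a homogeneous basis containing $1$. Lift this basis to $\mathbf U^0w$. ∎

Let $\mathbb F\supset\mathbb K$ be a field and $\xi:Z\to\mathbb F$ a homomorphism of $\mathcal A$-algebras. Put $Y_\xi=Y\otimes_Z\mathbb F$ and $\mathbf Y_\xi=\mathbf Y\otimes_Z\mathbb F$. For a character $\Lambda$ of $H$ or $\mathbf U^0$ and $\beta\in Q$, let $\Lambda q^\beta$ be the character $K_\lambda\mapsto q^{(\lambda,\beta)}\Lambda(K_\lambda)$. The next proof adapts the Artin–Rees argument from Casselman's theory of Jacquet modules.

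**Lemma 2.4.2.** *We have $\mathrm{Wh}(Y_\xi)=\mathbb Fw$, and $\mathbf Y_\xi$ is an irreducible $\mathbf U_{\mathbb F}$-module. For every prime element $\pi\in Z_{\mathbb K}$, the Whittaker vectors of $Y_{\mathbb K}/\pi Y_{\mathbb K}$ form the image of $Z_{\mathbb K}w$.*

*Proof.* For the first claim we may assume that $\mathbb F$ is algebraically closed. Let $u\in\mathrm{Wh}(Y_\xi)$. For each $i$ it lifts to $Y_{\mathbb F}^{i,0}$. By Lemma 2.3.2 its image in $Y_\xi/\mathfrak aY_\xi=H\otimes_{H^W}\mathbb F$ is $W$-invariant, and averaging over $W$ shows that this image is a scalar. Subtracting a multiple of $w$, we may assume that
$$M:=U_{\mathbb F}u=B_{\mathbb F}u\subset\mathfrak aY_\xi.$$
Suppose $M\neq0$.

Let $\mathfrak a_k\subset B_{\mathbb F}$ be the span of the $[y]K_{2\mu}$ with $y$ of height at least $k$. By Lemma 2.4.1, $\bigcap_k\mathfrak a_kY_\xi=0$. Hence $M/\mathfrak aM\neq0$. Write $M=Y_{\mathbb F}/L$, so that $M/\mathfrak aM=H_{\mathbb F}/\eta(L)$. Since $L^{i,n}=K_{-2n\omega_i}L^{i,0}$, the ideal $\eta(L)$ is generated by $s_i$-invariants, for each $i$. It is therefore $W$-stable. The characters of $H$ lying over $\xi$ form one $W$-orbit $O$, so the support of $M/\mathfrak aM$ is all of $O$.

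The Rees ring $\bigoplus_{k\in\mathbb Z}\mathfrak a_k\mathsf s^{-k}$ is isomorphic to $B_{\mathbb F}[\mathsf s]$, because $B_{\mathbb F}$ is graded by height. It is Noetherian by (Q4), as $\mathbf U^{\le0}_{\mathbb F}$ is free over $B_{\mathbb F}$. So the submodule $\bigoplus(M\cap\mathfrak a_kY_\xi)\mathsf s^{-k}$ of the cyclic Rees module of $Y_\xi$ is finitely generated. This gives $M\cap\mathfrak a_kY_\xi\subset\mathfrak aM$ for large $k$.

Thus $M/\mathfrak aM$ is a subquotient of the $H$-module $\mathfrak a_1Y_\xi/\mathfrak a_kY_\xi$. The latter is supported on characters $\Lambda q^{-\beta}$ with $\Lambda\in O$ and $0\ne\beta\in Q_+$. So every element of $O$ has this form. This is impossible, since $O$ is finite and $Q$ acts freely on characters. The first claim follows.

On $K_\lambda Y_\xi$ the operator $e_i$ is diagonalizable with eigenvalues in $q_i^{-\lambda_i+2\mathbb Z}$. Hence every submodule of $\mathbf Y_\xi$ respects the decomposition (2.2.3). A nonzero submodule therefore meets $Y_\xi$, and by Corollary 2.2.5 it contains $w$.

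For the last claim, take for $\mathbb F$ the fraction field of $Z_{\mathbb K}/\pi$. A Whittaker vector modulo $\pi$ has zero image in $(\mathbf Y/Z_{\mathbb K}w)\otimes_Z\mathbb F$. Since $\mathbf Y/Z_{\mathbb K}w$ is free over $Z_{\mathbb K}$, its image is already zero modulo $\pi$. Now take even components. ∎

From now on let $\mathbb F$ be the fraction field of $\mathbf U^0$, let $\Lambda:\mathbf U^0\to\mathbb F$ be the inclusion, and put $\xi=\Lambda\circ\eta$. Then $\xi$ is injective, so $\mathbb F$ is flat over $Z$. The central characters $(\Lambda q^{\beta})\circ\eta$, $\beta\in Q$, are pairwise distinct, as one sees from the coefficient of $K_{2\omega_i}$ in their values on $C_i$.

For a character $\Lambda'$ of $\mathbf U^0$, a *$\Lambda'$-functional* on a $\mathbf U_{\mathbb F}$-module is a linear form $\ell$ with $\ell F_i=0$ and $\ell K_\lambda=\Lambda'(K_\lambda)\ell$. It satisfies $\ell z=\Lambda'(\eta z)\ell$ for $z\in Z$. The $\Lambda$-functionals correspond to homomorphisms into the coinduced module
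$$\mathcal M=\mathrm{Hom}_{\mathbf U^{\le0}}(\mathbf U,\mathbb F_\Lambda)=\mathrm{Hom}_{\mathbb K}(\mathbf N,\mathbb F),$$
the vector $u$ going to the form $x\mapsto\ell(xu)$.

The module $\mathcal M$ has central character $\xi$, and its Whittaker vectors are the multiples of $\chi$. By Lemma 2.4.2, $\chi$ generates a copy of $\mathbf Y_\xi$, with which we identify it. This is the analogue of Kostant's embedding into the dual of a Verma module [K]. The next lemma is a translation argument in the sense of Jantzen.

**Lemma 2.4.3.** *Let $m\ge0$ and $g_i(x)=\prod_{|n|\le m}(x-t_i^n)$. Every $\varphi\in\mathcal M$ vanishing on $\sum_ig_i(e_i)\mathbf N$ belongs to $\mathbf Y_\xi$.*

*Proof.* Let $V$ be the irreducible module of highest weight $\mu=2m\rho$, with highest vector $v_+$ and dual coordinate $v_+^*$. Put $\xi'=(\Lambda q^{-\mu})\circ\eta$ and $M=\mathbf Y_{\xi'}\otimes V$. By the tensor identity $M$ is generated by $w\otimes V$, and hence by $j(V)$.

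We first show that *a nonzero $\Lambda$-functional $\ell$ on $M$ is nonzero on $w\otimes v_+$.* Take a minimal $\beta$ such that $\ell(\,\cdot\otimes v)\neq0$ for some $v\in V_\beta$. By the formula for $\Delta F_i$, the form $\ell(\,\cdot\otimes v)$ is a $\Lambda q^{-\beta}$-functional on $\mathbf Y_{\xi'}$. Comparing central characters gives $\beta=\mu$. Since $w$ generates $\mathbf Y_{\xi'}$ over $\mathbf U^{\le0}_{\mathbb F}$, the claim follows.

The form $((\Lambda q^{-\mu})\circ\eta)\otimes v_+^*$ is a $\Lambda$-functional on $M$. Let $\Phi:M\to\mathcal M$ be the corresponding homomorphism. By (2.2.4), $\Phi(j(v))$ equals, up to a nonzero constant, the form
$$\varphi_v(x)=v_+^*(x*v).$$
The vector $j(v_+)$ is a common eigenvector of the $e_i$, with eigenvalues in $t_i^{\mathbb Z}$. So $K_\lambda(w\otimes v_+)$ is a Whittaker vector for some $\lambda$, and $\Phi(w\otimes v_+)\in\mathbf Y_\xi$.

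Suppose that the image of $M$ in $\mathcal M/\mathbf Y_\xi$ is nonzero. Being finitely generated, it has an irreducible quotient $L$. The image of $j(V)$ in $L$ is nonzero, so it contains a common eigenvector of the $e_i$ with eigenvalues in $t_i^{\mathbb Z}$. Thus $L$ contains a nonzero Whittaker vector. It has central character $\xi$, so $L\cong\mathbf Y_\xi$ by Lemma 2.4.2. Pulling back the $\Lambda$-functional of $\mathbf Y_\xi$, we get a nonzero $\Lambda$-functional on $M$ which kills $w\otimes v_+$. This contradiction shows that all $\varphi_v$ lie in $\mathbf Y_\xi$.

The form $v_+^*$ generates $V^*$ under the transposed action of $\mathbf N$. By (2.2.5) it also does so under the transposed $*$-action, so $v\mapsto\varphi_v$ is injective. Looking at the $\alpha_i$-string through $v_+$, we see that $\varphi_v$ vanishes on $\sum_i\tilde g_i(e_i)\mathbf N$, where
$$\tilde g_i(x)=\prod_{k=0}^{2m}\big(x-t_i^{k-(\nu\mu)_i}\big).$$
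The codimension of this right ideal is at most that of $\sum e_i^{2m+1}\mathbf N$. By (Q2) and the anti-automorphism of $\mathbf f$ fixing the $\theta_i$, the latter codimension is $\dim V$. So the $\varphi_v$ span all forms vanishing on this ideal. Acting by a suitable $K_{2\lambda}$ replaces $\tilde g_i$ by $g_i$. ∎

**Proposition 2.4.4.** *Every exact sequence $0\to Y^r\to M\to Y\to0$ of admissible $U$-modules, with $r$ finite, splits.*

*Proof.* By Theorem $\mathrm B_q$ the image of $\mathrm{Wh}(M)$ in $Y$ is $\mathfrak cw$ for an ideal $\mathfrak c\subset Z$. We must show that $1\in\mathfrak c$. An element $z\in Z$ acts on $Y=B$ as right multiplication by $\rho_\chi(z)$, and $B$ is a domain. Hence $Y$ and $M$ are torsion-free over $Z$. In particular $\mathrm{Wh}(M)$ is the common kernel of the $e_i-1$.

*Step 1: $\mathfrak c\neq0$.* Tensor the sequence with $\mathbb F$ over $Z$; it remains exact. Compose the $k$-th projection $Y_\xi^r\to Y_\xi$ with $\Lambda\circ\eta$, and extend the result to a linear form $\ell_k$ on $M_\xi=M\otimes_Z\mathbb F$. The map
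$$M_\xi\to\mathcal M,\qquad u\mapsto(x\mapsto\ell_k(xu))$$
is $\mathbf N$-linear and extends the $k$-th projection. By Corollary 2.2.5, $\mathbf Nu$ is finite-dimensional, so it is killed by the $g_i(e_i)$ for large $m$. By Lemma 2.4.3 our map takes values in $\mathbf Y_\xi$.

Taking even components for $k=1,\dots,r$, we obtain an $\mathbf N$-linear retraction $M_\xi\to Y_\xi^r$. Hence $w$ lifts to $\mathrm{Wh}(M_\xi)$. By flatness $\mathrm{Wh}(M_\xi)=\mathrm{Wh}(M)\otimes_Z\mathbb F$, so $\mathfrak c\neq0$.

*Step 2: $\mathfrak c_{\mathbb K}=Z_{\mathbb K}$.* Let $\pi z\in\mathfrak c_{\mathbb K}$, with $\pi$ prime in $Z_{\mathbb K}$. Choose a Whittaker vector $v\in M_{\mathbb K}$ over $\pi zw$ and any vector $v_0$ over $zw$. Then $y=v-\pi v_0$ lies in $Y^r_{\mathbb K}$, and for $x\in N$
$$(x-\chi(x))y=-\pi(x-\chi(x))v_0\in\pi Y^r_{\mathbb K}.$$
By Lemma 2.4.2, $y=y_0+\pi y_1$ with $y_0,y_1\in Y^r_{\mathbb K}$ and $y_0$ a Whittaker vector. Then $\pi(v_0+y_1)=v-y_0$ is a Whittaker vector, and therefore so is $v_0+y_1$. It lies over $zw$, so $z\in\mathfrak c_{\mathbb K}$. Since $Z_{\mathbb K}$ is factorial, Step 1 gives $1\in\mathfrak c_{\mathbb K}$.

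*Step 3: $\mathfrak c=Z$.* By Step 2, $\mathfrak c$ contains a nonzero element $\pi$ of $\mathcal A$. Repeat the argument of Step 2 in $M$, with this $\pi$ and $z=1$. In place of Lemma 2.4.2 use Theorem $\mathrm B_q$ for $R=\mathcal A/\pi\mathcal A$. It gives $1\in\mathfrak c$. ∎

*Proof of Theorem $\mathrm S_q$.* First let $R=\mathcal A$. We have $\mathrm{Ind}\,\mathcal A_\lambda\cong Y$, with $w$ corresponding to $K_{2\lambda}\otimes1$. By Propositions 2.2.2 and 2.2.4, $\mathrm{Ind}\,X_m$ is admissible and has a finite filtration with quotients $Y$. By Proposition 2.4.4 and induction, it is a direct sum of copies of $Y$. Corollary 2.2.5 now shows that every admissible module is a quotient of a direct sum of copies of $Y$.

The surjection $\gamma:\mathrm{Ind}\,X_m\cong Y^n\to Y$, $1\mapsto w$, is given by elements $z_1,\dots,z_n\in Z$. Applying $\eta$, we see that they generate the unit ideal of $H$. Since $H$ is integral over $H^W\cong Z$, they generate the unit ideal of $Z$. So $\gamma$ has a section $\sigma$.

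Let $M\to M'$ be a surjection of admissible modules, and let $v'\in\mathrm{Wh}(M')$ have a preimage $v$. Choose $f:\mathrm{Ind}\,X_m\to M$ with $f(1)=v$. The composition $\mathrm{Ind}\,X_m\to M'$ factors through $\gamma$, so $f\sigma(w)$ is a Whittaker vector over $v'$. Thus $\mathrm{Wh}=\mathrm{Hom}_U(Y,\,\cdot\,)$ is exact on admissible modules. It also commutes with direct sums.

The natural maps
$$J\to\mathrm{Wh}(Y\otimes_ZJ),\qquad Y\otimes_Z\mathrm{Wh}(M)\to M$$
are bijective for $J=Z$ and $M=Y$, by Theorem $\mathrm B_q$. Taking presentations, we see that they are bijective for all $J$ and all admissible $M$.

For general $R$, regard $J$ and $M$ as modules over $Z$ and $U$. Then $Y_R\otimes_{Z_R}J=Y\otimes_ZJ$, and both maps are $R$-linear. ∎

A $U_R$-module generated by one Whittaker vector is called a *Whittaker module*. We obtain the analogues of Kostant's Theorems G, H, K, L and M, as labelled in [S2].

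**Theorem $\mathbf G_q$.** *For every $R$, the map $\mathfrak j\mapsto M=Y_R/\mathfrak jY_R$ is a bijection from the ideals of $Z_R$ to the isomorphism classes of Whittaker modules. The ideal $\mathfrak j$ is the annihilator of $M$ in $Z_R$, and*
$$\mathrm{Wh}(M)\cong\mathrm{End}_{U_R}M\cong Z_R/\mathfrak j.$$
*The module $M$ is irreducible if and only if $\mathfrak j$ is maximal.*

*Proof.* Whittaker modules are the quotients of $Y_R$, and all their submodules are admissible. Under Theorem $\mathrm S_q$ they correspond to the quotients of $Z_R$. ∎

### 2.5 Whittaker modules away from roots of unity

Let $k$ be any field, and specialize $q$ to an element $\varepsilon\in k^*$ which is not a root of unity. The specialization factors through $\mathcal A'=\mathcal A[(q^n-1)^{-1},\,n\ge1]$. Over $\mathcal A'$ the algebra $N$ is generated by the $e_i$. Also $\mathbf f^*_{\mathcal A'}=\mathbf f_{\mathcal A'}$, because the Poincaré–Birkhoff–Witt basis of $\mathbf f_{\mathcal A}$ is orthogonal with norms invertible in $\mathcal A'$ [L, 38.2.3, 41.1.4]. Hence $U_k$ is the even part of the usual simply connected quantum group
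$$U_\varepsilon(\mathfrak g)=\bigoplus_{\lambda\in P/2P}K_\lambda U_k.$$
For $c\in k^l$, a vector $v$ is a *Whittaker vector of type $c$* if $e_iv=c_iv$ for all $i$.

**Theorem $\mathbf S_\varepsilon$.** *Suppose that all $c_i$ are nonzero. Consider the category of $U_\varepsilon(\mathfrak g)$-modules on which each $e_i$ is diagonalizable with eigenvalues in $c_i\varepsilon^{d_i\mathbb Z}$. It contains every module generated by Whittaker vectors of type $c$. Taking such vectors is an equivalence from this category to the category of $k[C_1,\dots,C_l]$-modules.*

A spectral condition of this kind is used for $\mathfrak{sl}_3$ in [LL].

*Proof.* Rescaling $E_i$ and $F_i$, we may assume $c_i=1$. The first assertion follows from (2.2.3) and the admissibility of $Y$.

Let $M$ be in the category. Let $\Pi_i$ be the spectral projection of $e_i$ onto the eigenvalues in $t_i^{\mathbb Z}$. Its image is stable under $B$ by the proof of Proposition 2.2.2, and under the $e_j$ by (2.2.2). Its kernel is obtained from its image by applying $K_{\omega_i}$, so it is also $U_k$-stable. Thus $\Pi_i$ commutes with $U_k$, and in particular with every $\Pi_j$.

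Put $M_0=\Pi_1\cdots\Pi_lM$. This is an admissible $U_k$-module, and
$$M=\bigoplus_{\lambda\in P/2P}K_\lambda M_0=U_\varepsilon(\mathfrak g)\otimes_{U_k}M_0.$$
So $M\mapsto M_0$ is an equivalence onto the admissible $U_k$-modules, and it preserves Whittaker vectors. Now apply Theorem $\mathrm S_q$. ∎

Finally let $k=\mathbb C$, let $c\in\mathbb C^l$ be arbitrary, and put $I=\{i\mid c_i\neq0\}$. We use parabolic induction, as McDowell [M] and Miličić and Soergel [MS] did for Lie algebras.

Let $U_I\subset U_\varepsilon(\mathfrak g)$ be generated by all $K_\lambda$ and by $E_i,F_i$ for $i\in I$. The elements $K_{\omega_j}$, $j\notin I$, are central in $U_I$. Assign nonzero values to them and rescale the remaining $K_{\omega_i}$. The quotient of $U_I$ then becomes $U_\varepsilon(\mathfrak g_I)$, where $\mathfrak g_I$ is the semisimple Lie algebra with simple roots $\alpha_i$, $i\in I$. Each $e_i$, $i\in I$, becomes a nonzero multiple of the corresponding generator for $\mathfrak g_I$.

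Let $\mathcal S_c$ be the set of classes of irreducible $U_I$-modules containing a vector $v\ne0$ with $e_iv=c_iv$ for $i\in I$. By Dixmier's lemma, central elements act by scalars on an irreducible module of countable dimension over $\mathbb C$. So Theorem $\mathrm S_\varepsilon$ identifies $\mathcal S_c$ with $(\mathbb C^*)^{l-|I|}\times\mathbb C^{|I|}$.

For $M\in\mathcal S_c$, let the $E_j$, $j\notin I$, act on $M$ by zero, and induce to $U_\varepsilon(\mathfrak g)$. The element $\kappa=\prod_{j\notin I}K_{\omega_j}$ acts on $M$ by a scalar $a$. On the induced module it is diagonalizable with eigenvalues of the form $a\varepsilon^{-n}$, $n\ge0$, and its $a$-eigenspace is $M$. Every proper submodule lies in the sum of the other eigenspaces. Hence the induced module has a unique irreducible quotient $L(M)$.

**Theorem $\mathbf M_\varepsilon$.** *The map $M\mapsto L(M)$ is a bijection from $\mathcal S_c\cong(\mathbb C^*)^{l-|I|}\times\mathbb C^{|I|}$ onto the set of classes of irreducible $U_\varepsilon(\mathfrak g)$-modules containing a nonzero Whittaker vector of type $c$.*

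*Proof.* The module $L(M)$ contains such a vector, and $M$ is recovered from $L(M)$ as the top eigenspace of $\kappa$. It remains to prove surjectivity.

Let $L$ be irreducible with a nonzero Whittaker vector of type $c$, and let $j\notin I$. Since $H$ is integral over $H^W$, there are $z_0,\dots,z_n\in Z$ with $z_n=1$ and $\sum_r\eta(z_r)K_{2\omega_j}^r=0$. Let $\mathbb C_c$ be the $N$-module defined by $c$. The vector
$$u=\sum_rz_rK^r_{2\omega_j}\otimes1\in\mathrm{Ind}\,\mathbb C_c$$
is a Whittaker vector of type $c$, and $\eta(u)=0$. By Lemma 2.3.1, $u=0$.

The $z_r$ act on $L$ by scalars. So the commuting operators $K_{\omega_j}$, $j\notin I$, satisfy polynomial equations on the space of Whittaker vectors of type $c$ in $L$, which they preserve. Choose a common eigenvector $v$ in this space and put $M=U_Iv$.

The space $M$ is spanned by the vectors $yK_\lambda v$, with $y$ a monomial in the $F_i$, $i\in I$. It is therefore killed by the $E_j$, $j\notin I$. For any nonzero $U_I$-submodule $M'\subset M$ we have $L=U^-_\varepsilon M'$, so $M'$ is the top eigenspace of $\kappa$ in $L$. Hence $M'=M$. Thus $M\in\mathcal S_c$ and $L\cong L(M)$. ∎
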